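\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def \HH {\mathcal{H}}
\def \Q {\mathbb{Q}}
\def \P {\mathbb{P}}
\def \Z {\mathbb{Z}}
\def \C {\mathbb{C}}
\def \ge {\geqslant}
\def \le {\leqslant}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\title[Birational rigidity of a nodal double quadric]
{Birational rigidity of a nodal double quadric:\\
a simple proof and an exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

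\begin{abstract}
A theorem of Shramov asserts that a nodal $\Q$-factorial double cover of a
smooth quadric threefold branched over a quartic section is birationally
rigid, and describes its birational automorphisms. We give a simple proof of
this theorem when no four nodes of the branch surface are collinear. The
restriction cannot be removed: we show that the remaining varieties exist and
that none of them is birationally rigid.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Two basic questions about a Fano variety $X$ are which Mori fibrations are
birational to it, and what its group $\Bir(X)$ of birational automorphisms is.
A terminal $\Q$-factorial Fano variety of Picard number $1$ is called
\emph{birationally rigid} if the first question has the shortest possible
answer: every Mori fibration birational to $X$ is isomorphic to $X$ itself,
fibered over a point.

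The classical examples are smooth quartic threefolds~\cite{IM}, smooth sextic
double solids and smooth double quadrics~\cite{Iskovskikh,IP}. Nodal
$\Q$-factorial members of the first two families were treated in~\cite{Mella}
and~\cite{CheltsovPark}. For the third family, Grinenko~\cite{Grinenko} dealt
with a general variety with one node, and Shramov~\cite{Shramov} with any number
of nodes. The last result is the subject of this paper.

Let $Q\subset\P^4$ be a smooth quadric, let $S\subset Q$ be the surface cut out
by a quartic form $f$, and let $\pi\colon X\to Q$ be the double cover $w^2=f$.
Denote by $\delta$ its Galois involution and by $R\subset X$ its ramification
divisor. The class $H=-K_X$ is the pull-back of a hyperplane section, and
$H^3=4$. A \emph{line} on $X$ is a curve $B$ with $H\cdot B=1$. Every line
$B\not\subset R$ defines a birational involution $\tau_B$ of $X$
(Example~\ref{example:involution}).

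According to \cite[Theorem~1.1]{Shramov}, if $X$ is nodal and $\Q$-factorial,
then it is birationally rigid, and $\Bir(X)$ is an extension of $\Aut(X)$ by the
free product of the groups $\langle\tau_B\rangle$. \emph{In this generality the
statement is false.} We prove it for exactly those varieties for which it is
true, namely those satisfying the condition
\begin{equation}\tag{$*$}\label{star}
\text{no four singular points of $S$ are collinear.}
\end{equation}

\begin{theorem}\label{theorem:main}
Let $X$ be nodal and $\Q$-factorial.

1. The variety $X$ is birationally rigid if and only if \eqref{star} holds.

2. If \eqref{star} holds, then $\Bir(X)$ is generated by $\Aut(X)$ and the
involutions $\tau_B$, where $B$ runs over the lines not contained in $R$.

3. Whether or not \eqref{star} holds, the group $F$ generated by the $\tau_B$ is
the free product of the groups $\langle\tau_B\rangle\cong\Z/2\Z$. It is
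normalized by $\Aut(X)$, and $F\cap\Aut(X)=1$. Thus under \eqref{star} there is
a split exact sequence
$$1\longrightarrow F\longrightarrow\Bir(X)\longrightarrow\Aut(X)
\longrightarrow 1.$$
\end{theorem}

\begin{remark}
The exception is missed in \cite[Lemma~4.4]{Shramov}. There a curve $Z\subset R$
is tested with a line of $Q$ tangent to $S$ at a general point of $\pi(Z)$, but
the only such line may be $\pi(Z)$ itself. Also, \cite[Lemma~6.5]{Shramov} claims
that four singular points are never collinear, but in the coordinates chosen in
its proof the line does not lie on the quadric. (The numbers refer to the arXiv
version.) When \eqref{star} fails, we do not decide whether $F$ and $\Aut(X)$
still generate $\Bir(X)$.
\end{remark}

Like~\cite{Shramov}, we use the Noether--Fano inequality and the standard local
inequalities, which are recalled in section~\ref{section:preliminaries}. After
that we need only two tools: lines on $Q$, and the K3 surface over a general
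hyperplane section through a line or a conic. Sections~\ref{section:points}
and~\ref{section:curves} classify maximal centers, and
section~\ref{section:relations} describes $\Bir(X)$.

There are two simplifications. First, a single statement,
Proposition~\ref{proposition:curves}, excludes both curves of higher degree and
pairs of lines, so it gives the generators and the absence of relations at once.
It replaces the six computations of triple intersections on blow-ups of $X$
in~\cite{Shramov}, and it covers the positions of nodes that are omitted in
\cite[Lemma~5.1]{Shramov}. Second, the action of $\tau_B$, which~\cite{Shramov}
quotes from the smooth case, is obtained for all lines as a reflection in a
quadratic space of dimension $3$. We compute on no blow-up of $X$ and do not use
the Sarkisov program.

Neither tool is new. Lines on $Q$ are used to bound the multiplicity at a node
in~\cite{Grinenko,Shramov}, and to treat conjugate or disjoint lines
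in~\cite{Shramov}. Tangent lines are used for curves in the ramification divisor
in~\cite{Iskovskikh,CheltsovPark}. Our argument for conics extends Case~2c) of
\cite[Lemma~4.3]{Shramov}; similar negativity arguments on hyperplane sections
of quartics appear in~\cite{Shramov-quartic}. Restriction of $\tau_B$ to a
hyperplane section occurs in \cite[\S5]{Grinenko}, and the passage from maximal
centers to generators and relations is classical, see~\cite{IP}.

In section~\ref{section:collinear} we show that if \eqref{star} fails, then $X$
is birational to a fibration into del Pezzo surfaces of degree $1$. We also
check that this does happen; we know of no earlier record of these examples.

\begin{proposition}\label{proposition:example}
There exist nodal $\Q$-factorial varieties $X$ such that $S$ has exactly four
singular points and these points are collinear.
\end{proposition}

We work over $\C$. Degrees of curves on $X$ are taken with respect to $H$.

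\section{Preliminaries on maximal singularities}
\label{section:preliminaries}

Except in the proof of Proposition~\ref{proposition:example}, we assume that
$X$ is nodal and $\Q$-factorial. The local class group of a threefold node has no
torsion, so $\Cl(X)=\Pic(X)$, and this group is $\Z H$ by the Lefschetz theorem.

The letter $\HH$ always denotes a \emph{mobile} linear system on $X$, that is,
one of positive dimension without fixed components. Its \emph{degree} is the
positive integer $\mu$ such that $\HH\subset|\mu H|$. A \emph{maximal center} of
$\HH$ is the center on $X$ of a divisor with negative discrepancy with respect
to $(X,\frac1\mu\HH)$. For a point $p\in X$ we let $\mult_p\HH$ be the largest
$k$ such that the local equations of all members of $\HH$ lie in
$\mathfrak m_p^k$. At a node this is the order of $\HH$ along the exceptional
divisor of the blow-up of $p$.

The next two theorems are special cases of general facts about threefolds.

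\begin{theorem}[{Noether--Fano inequality, \cite[Theorem~4.2]{Corti95}}]
\label{theorem:NF}
For every Mori fibration $X'\to T'$ there is a very ample linear system $\HH'$ on
$X'$ with the following property: if a birational map
$\chi\colon X\dasharrow X'$ is not an isomorphism, then $\chi^{-1}_*\HH'$ has a
maximal center.
\end{theorem}

\begin{theorem}[{see \cite{Pukhlikov,Corti}; for (iii), see
\cite[Theorem~3.10]{Corti} or \cite[Theorem~1.7.20]{Cheltsov}}]
\label{theorem:local}
Let $Z$ be a maximal center of $\HH$, and let $D_1,D_2\in\HH$ be general.

(i) If $Z$ is a curve, then $\mult_Z\HH>\mu$.

(ii) If $Z$ is a smooth point, then $\mult_Z(D_1\cdot D_2)>4\mu^2$.

(iii) If $Z$ is a node, then $\mult_Z\HH>\mu$.
\end{theorem}

\section{Maximal centers: points}
\label{section:points}

A divisor $D\in\HH$ has an equation $a+bw=0$, where $a$ and $b$ are forms on
$Q$. Its image $\pi_*D$ is given by the form $a^2-fb^2$ of degree $2\mu$. Call a
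line $\ell\subset Q$ a \emph{base line} if it lies on $\pi_*D$ for all $D\in\HH$.
Since $\HH$ is mobile, the divisors $\pi_*D$ have no common component. Hence
\emph{there are only finitely many base lines}.

\begin{lemma}\label{lemma:lines}
Let $p\in X$, and let $\ell\subset Q$ be a line through $q=\pi(p)$ which is not a
base line. Unless $f|_\ell$ has a simple zero at $q$, one has
$$\mult_p\HH+\mult_{\delta(p)}\HH\le 2\mu.$$
\end{lemma}

\begin{proof}
Choose $D\in\HH$ with $\ell\not\subset\pi_*D$. It is enough to show that the
order of $(a^2-fb^2)|_\ell$ at $q$ is at least the left-hand side. If
$q\notin S$, this is clear from $a^2-fb^2=(a+bw)(a-bw)$. Otherwise $\delta(p)=p$
and $r^2$ divides $f|_\ell$, where $r$ is a local parameter on $\ell$ at $q$.
Let $k=\mult_p\HH>0$. On $\pi^{-1}(\ell)$ we have
$\mathfrak m_p^k=(r^k,r^{k-1}w)$. So $r^k$ divides $a|_\ell$ and $r^{k-1}$
divides $b|_\ell$, and therefore $r^{2k}$ divides $(a^2-fb^2)|_\ell$.
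\end{proof}

\begin{corollary}\label{corollary:points}
No point of $X$ is a maximal center.
\end{corollary}

\begin{proof}
Every point of $Q$ lies on infinitely many lines. If $p$ is a node,
Lemma~\ref{lemma:lines} thus gives $\mult_p\HH\le\mu$. If $p$ is smooth, a
general member of $|H|$ through $p$ contains no component of $D_1\cdot D_2$, so
$\mult_p(D_1\cdot D_2)\le H\cdot D_1\cdot D_2=4\mu^2$. Now apply
Theorem~\ref{theorem:local}.
\end{proof}

\section{Maximal centers: curves}
\label{section:curves}

We begin with curves in $R$, which is where \eqref{star} comes from. Given a line
$L\subset Q$, choose coordinates $(x:y:z:s:t)$ such that
\begin{equation}\label{eq:coordinates}
Q=\{z^2=xs+yt\},\qquad L=\{x=y=z=0\}.
\end{equation}
Then $\Pi=\{x=y=0\}$ is the only plane that cuts out $2L$ on $Q$.

\begin{lemma}\label{lemma:four}
The following conditions are equivalent:

(a) $L$ contains four singular points of $S$;

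(b) $L\subset S$, and $\Pi$ is the tangent plane to $S$ at a general point
of $L$;

(c) $f=xg+yh$ on $Q$ for some cubic forms $g$ and $h$.

\noindent
In this case $g$ and $h$ have no common zero on $L$.
\end{lemma}

\begin{proof}
Each condition implies $L\subset S$, so write $f=xg+yh+ze$. Along $L$ the
differentials of the two equations of $S$ are $s\,dx+t\,dy$ and
$g\,dx+h\,dy+e\,dz$. Hence (b) means that $e|_L=0$, which gives (c) because
$z^2=xs+yt$; conversely, (c) allows us to take $e=0$. The singular points of $S$
on $L$ are given by $e=sh-tg=0$, so (a) forces the cubic form $e|_L$ to vanish.

Now let $e=0$. In the chart $s=1$ of $Q$, with coordinates $y,z,t$, we have
\begin{equation}\label{eq:node}
f=z^2g+y(h-tg).
\end{equation}
A zero of $(h-tg)|_L$ is therefore a node of $S$ exactly when it is simple and
$g$ does not vanish there. The chart $t=1$ is symmetric. Since $S$ is nodal, the
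quartic form $(sh-tg)|_L$ has four distinct zeros, and none of them is a common
zero of $g$ and $h$. This proves (a) and the last assertion.
\end{proof}

\begin{corollary}\label{corollary:ramification}
If \eqref{star} holds, then no curve $Z\subset R$ is a maximal center.
\end{corollary}

\begin{proof}
Suppose that $\mult_Z\HH>\mu$, and let $q$ be a general point of $\pi(Z)$. The
tangent plane to $S$ at $q$ meets $Q$ in two lines through $q$, possibly equal.
By Lemma~\ref{lemma:lines} both are base lines. As $q$ is general and base lines
are finite in number, both coincide with $\pi(Z)$. So $\pi(Z)$ is a line
satisfying condition (b) of Lemma~\ref{lemma:four}, contrary to~\eqref{star}.
\end{proof}

Next we describe the surfaces that we are going to use.

\begin{lemma}\label{lemma:K3}
Let $Y\subset Q$ be a line or a reduced conic with no component in $S$. Let $V$
be a general hyperplane section of $Q$ through $Y$, and put $U=\pi^{-1}(V)$. Then
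$V$ is smooth, and $U$ is a K3 surface whose singular points lie over $Y\cap S$.
They are of type $A_1$, except that a point over the singular point of $Y$ may
be of type $A_2$ or $A_3$.
\end{lemma}

\begin{proof}
The polar space of the span of $Y$ does not lie on $Q$, so $V$ is smooth. By
adjunction it remains to find the singularities of the branch curve $S\cap V$.
By Bertini's theorem they lie on $Y$. Let $q\in Y\cap S$. If $Y$ is smooth at
$q$, then $T_qV$ is a general plane in $T_qQ$ containing $T_qY$. Thus $S\cap V$
is smooth at $q$ if $S$ is, and has a node at $q$ if $S$ has.

If $Y$ is singular at $q$, choose affine coordinates centered at $q$ such that
$Q=\{y=st+x^2\}$, the plane of $Y$ is $x=y=0$, and $V$ is cut out by
$x=\lambda y$ with $\lambda$ general. On $Q$ write
$f\equiv f_0(s,t)+xf_1(s,t)$ modulo $x^2$. Then
$$f|_V\equiv f_0+\lambda stf_1\pmod{s^2t^2}.$$
Suppose that this curve is singular at $q$ and that $q$ is not a node of it.
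Then $f_0=u^2+\ldots$ and $f_1=v+\ldots$ for some linear forms $u,v$. So $S$ is
singular at $q$, and since it has a node there, $u$ and $v$ are independent. If
$u$ does not divide $st$, then it does not divide the cubic term of $f|_V$, and
the type is $A_2$. Otherwise we may assume that $u=s$. Give $s,t$ the weights
$2,1$. The terms of $f|_V$ of weight at most $4$ are
$$s^2+c_1t^3+(c_2+c_3\lambda)st^2+c_4t^4,$$
where the $c_i$ do not depend on $\lambda$ and $c_3\neq0$. The type is $A_2$ if
$c_1\ne0$, and $A_3$ if $c_1=0$.
\end{proof}

The hyperplanes through $Y$ cut it out on $Q$ as a scheme, and $\pi$ is \'etale
over the generic points of $Y$. So if $V$ is general with respect to $\HH$, then
\begin{equation}\label{eq:fixed}
\text{the fixed part of $\HH|_U$ is }\
\sum_{C\subset\pi^{-1}(Y)}(\mult_C\HH)\,C.
\end{equation}

\begin{lemma}\label{lemma:negative}
In Lemma~\ref{lemma:K3}, let $Y$ be a conic. Suppose that $\pi^{-1}(Y)=Z+Z'$,
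where $Z$ and $Z'=\delta(Z)$ have no common component. Then $Z'\cdot C\le0$ on
$U$ for every component $C$ of $Z'$.
\end{lemma}

\begin{proof}
The curve $C\cong\pi(C)$ is smooth and rational, of degree $d\le 2$. Since
$Z+Z'\sim H|_U$, we have to show that $Z\cdot C\ge d$. Let $k$ be the number of
singular points of $U$ on $C$. Each of them lies on $\delta(C)\subset Z$, and
one of type $A_2$ or $A_3$ lies on two components of $Z$. Distinct curves through
an $A_m$ point have local intersection number at least $\frac1{m+1}$. Hence
$Z\cdot C\ge k/2$, and we may assume that $k\le2d-1$.

The strict transform of $C$ on the minimal resolution is a $(-2)$-curve, and an
$A_m$ point on $C$ adds $\frac{j(m+1-j)}{m+1}\le\frac{m+1}4$ to its
self-intersection, for some $j$. So $C^2\le-2+\frac{k+1}2\le d-2$. As
$(C+\delta(C))\cdot C=\pi(C)^2=2d-2$, we get $Z\cdot C\ge\delta(C)\cdot C\ge d$.
\end{proof}

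The following proposition does not use \eqref{star}.

\begin{proposition}\label{proposition:curves}
Let $Z_1\not\subset R$ be an irreducible curve such that $\mult_{Z_1}\HH>\mu$.
Then $Z_1$ is a line, and $\mult_{Z_2}\HH<\mu$ for every other line
$Z_2\not\subset R$.
\end{proposition}

\begin{proof}
Suppose not. Put $Z=Z_1$ if $Z_1$ is not a line. Otherwise put $Z=Z_1+Z_2$, where
$Z_2\not\subset R$ is another line with $\mult_{Z_2}\HH\ge\mu$. Since
$4\mu^2=H\cdot D_1\cdot D_2>\mu^2\deg Z$ for general $D_1,D_2\in\HH$, the degree
of $Z$ is $2$ or $3$. Lemma~\ref{lemma:lines} gives
\begin{equation}\label{eq:conjugate}
\mult_C\HH+\mult_{\delta(C)}\HH\le2\mu
\end{equation}
for every irreducible curve $C\not\subset R$. Hence $\delta(Z_1)\not\subset Z$,
so $Z$ and $Z'=\delta(Z)$ have no common component, and $Y=\pi(Z)$ has the same
degree as $Z$. Note that $Q$ contains no plane, and hence no plane cubic.

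If $Y$ does not lie in a plane, it is a twisted cubic or a pair of skew lines.
Its span meets $Q$ in an irreducible quadric surface, and a general line $\ell$
of a suitable ruling of this surface meets $Y$ in two distinct points. (On a
cone, one of the two points is the vertex. For skew lines, there is one point on
each.) For $D\in\HH$, the multiplicity of $\pi_*D$ is at least $\mu$ at every
point of $Y$, and greater than $\mu$ at every point of $\pi(Z_1)$. As $\pi_*D$ is
given by a form of degree $2\mu$, all these lines $\ell$ are base lines, a
contradiction.

So $Y$ is a conic. Take $U$ as in Lemma~\ref{lemma:K3} and a general $D\in\HH$.
By \eqref{eq:fixed} and \eqref{eq:conjugate},
$$D|_U=\mu(Z+Z')+G-P,$$
where $P\ge0$ is supported on $Z'$, while $G\ge Z_1$ contains no component of
$Z'$. Then $G\sim P$. The curves $Z_1$ and $\delta(Z_1)$ meet on the ample
divisor $R$, so Lemma~\ref{lemma:negative} gives
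$$0<G\cdot Z'=P\cdot Z'\le0,$$
a contradiction.
\end{proof}

\section{Involutions and relations}
\label{section:relations}

\begin{example}[see \cite{Iskovskikh,Grinenko,Shramov}]\label{example:involution}
Let $B\not\subset R$ be a line, and put $B'=\delta(B)$ and $L=\pi(B)$. A general
fiber of the projection $Q\dasharrow\P^2$ from $L$ is a line $\ell$ meeting $L$.
Its preimage $\pi^{-1}(\ell)$ is an elliptic curve which meets $B'$ in one point.
Take this point as the origin. Multiplication by $-1$ on these curves is the
birational involution $\tau_B$ of $X$.
\end{example}

Every $\alpha\in\Aut(X)$ preserves $|H|$ and so descends to $Q$. It follows that
\begin{equation}\label{eq:normal}
\alpha\tau_B\alpha^{-1}=\tau_{\alpha(B)}.
\end{equation}

\begin{lemma}\label{lemma:action}
Let $\nu=\mult_B\HH$. Let $\tilde\mu$ be the degree of the strict transform
$\tau_B\HH$, and let $\tilde\nu$ be its multiplicity along $B$. Then for some
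$c>0$
$$\tilde\mu=\mu+c(\mu-\nu),\qquad \tilde\mu-\tilde\nu=-(\mu-\nu).$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:K3} to $Y=L$. The ruling of $V$ transversal to $L$ gives
an elliptic fibration on $U$ with fiber $E\sim H|_U-B-B'$ and sections $B$, $B'$.
The map $\tau_B$ restricts to the fiberwise reflection $\sigma$ in $B'$. It is
biregular on the minimal resolution of $U$, which is a K3 surface. All singular
points of $U$ are of type $A_1$ and lie on $B'$, so each exceptional curve is the
unique component of its fiber that meets the section $B'$. Thus $\sigma$
preserves these curves and is an automorphism of $U$.

Put $\beta=B\cdot B'>0$. We have
$$E^2=0,\qquad E\cdot B=E\cdot B'=1,\qquad B^2=B'^2=-\beta,$$
so the classes $E,B,B'$ form a basis of a nondegenerate subspace
$\Lambda\subset\Pic(U)\otimes\Q$. By \eqref{eq:fixed}, the mobile part of
$\HH|_U$ has class
$$M(\HH)=\mu E+(\mu-\nu)B+(\mu-\mult_{B'}\HH)B'\in\Lambda,$$
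and $M(\tau_B\HH)=\sigma^*M(\HH)$. The same holds with $|H|$ in place of $\HH$,
so $\sigma^*(E+B+B')\in\Lambda$. Since $\sigma^*$ fixes $E$ and $B'$, it is an
isometry of $\Lambda$, and it acts by a sign on the class $B-B'-2\beta E$
orthogonal to $E$ and $B'$. If the sign is $-1$, then
$$\sigma^*B=4\beta E-B+2B',$$
and the coefficients of $E$ and $B$ in $M(\tau_B\HH)$ give the required formulas
with $c=4\beta$.

Suppose that the sign is $+1$. Then $\tau_B|H|$ has degree $1$, so it equals
$|H|$, and $\tau_B$ descends to a projective automorphism of $Q$. In the
coordinates \eqref{eq:coordinates} it preserves the projection $(x:y:z)$, so we
may assume that it fixes $x$, $y$ and $z$. Then it fixes the form $z^2-xs-yt$,
and hence sends $(s,t)$ to $(s+\lambda y,\,t-\lambda x)$ for some $\lambda$. Its
square is the identity, so $\lambda=0$. Thus $\tau_B$ is the identity or
$\delta$. This is absurd, because $\sigma$ is nontrivial and preserves $B'$.
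\end{proof}

\begin{remark}
If $B$ contains $k$ nodes of $X$, then $\beta=2-k/2$ and $c=8-2k$. For $k=0$ we
recover the formula $\tilde\mu=9\mu-8\nu$ of~\cite{Iskovskikh}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:main}, except for the necessity of
\eqref{star}]
Assume \eqref{star}. Let $\chi\colon X\dasharrow X'$ be a birational map to a
Mori fibration $X'\to T'$, and take $\HH'$ as in Theorem~\ref{theorem:NF}. Choose
$\gamma\in F$ such that $\HH=(\chi\gamma)^{-1}_*\HH'$ has the least possible
degree $\mu$. By Corollaries~\ref{corollary:points}
and~\ref{corollary:ramification}, Theorem~\ref{theorem:local}(i) and
Proposition~\ref{proposition:curves}, a maximal center of $\HH$ would be a line
$B\not\subset R$ with $\mult_B\HH>\mu$. Then $\tau_B\HH$ would have smaller degree
by Lemma~\ref{lemma:action}. So there is no maximal center, $\chi\gamma$ is an
isomorphism, and $T'$ is a point. This proves birational rigidity and, for
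$X'=X$, statement~2.

Now drop \eqref{star}. Let $B_1,\ldots,B_n$, where $n\ge1$, be lines not
contained in $R$, with $B_i\ne B_{i+1}$. Put $\HH_0=|H|$ and
$\HH_i=\tau_{B_i}\HH_{i-1}$, and let $\mu_i$ be the degree of $\HH_i$. We have
$\mult_{B_1}\HH_0=0<\mu_0$. Lemma~\ref{lemma:action} and
Proposition~\ref{proposition:curves} give, in turn, the implications
$$\mult_{B_i}\HH_{i-1}<\mu_{i-1}\ \Longrightarrow\ \mult_{B_i}\HH_i>\mu_i\
\Longrightarrow\ \mult_{B_{i+1}}\HH_i<\mu_i.$$
Hence $B_n$ is a base curve of $\HH_n$, and so
$\tau_{B_n}\cdots\tau_{B_1}\notin\Aut(X)$. Together with \eqref{eq:normal} this
proves statement~3.
\end{proof}

\section{Four collinear singular points}
\label{section:collinear}

The next lemma completes the proof of Theorem~\ref{theorem:main}.

\begin{lemma}\label{lemma:nonrigid}
If a line $L$ contains four singular points of $S$, then $X$ is birational to a
fibration over $\P^1$ into del Pezzo surfaces of degree~$1$. In particular, $X$
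is not birationally rigid.
\end{lemma}

\begin{proof}
The line $L$ lies on $Q$. Use the coordinates \eqref{eq:coordinates}, and write
$f=xg+yh$ as in Lemma~\ref{lemma:four}. Consider the map
$(x:y)\colon X\dasharrow\P^1$. In the chart $x=1$, its general fiber $y=\lambda$
is the affine surface
$$w^2=(g+\lambda h)(1,\,\lambda,\,z,\,z^2-\lambda t,\,t),$$
which is smooth by generic smoothness. Give $z,t,w$ the weights $1,2,3$. The
right-hand side has weighted degree at most $6$. Its part of degree $6$ is the
binary cubic $(g+\lambda h)|_L$ evaluated at $(z^2-\lambda t,\,t)$. This cubic
has distinct roots, since $g$ and $h$ have no common zero on $L$. The coefficient
of $t^3$ is the value of $(tg-sh)|_L$ at $(s,t)=(-\lambda,1)$, which is not zero.
So the closure of the fiber in $\P(1,1,2,3)$ is a smooth sextic, that is, a del
Pezzo surface of degree $1$.

Resolve the map and run the Minimal Model Program over $\P^1$. The result is a
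Mori fibration that is birational to $X$ and has a base of positive dimension.
\end{proof}

It remains to check that four collinear nodes are compatible with
$\Q$-factoriality. We use the following form of the Lefschetz theorem.

\begin{theorem}[{\cite[Theorem~1]{RS}}]\label{theorem:RS}
Let $U$ be a general member of an ample base point free linear system on a
normal projective threefold $X$. Then the restriction map $\Cl(X)\to\Cl(U)$ is
injective.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{proposition:example}]
Let $g$ and $h$ be very general cubic forms, and let
$$X=\{z^2=xs+yt,\ \ w^2=xg+yh\}\subset\P(1,1,1,1,1,2).$$
By Bertini's theorem $S$ is smooth outside the line $L=\{x=y=z=0\}$. By
\eqref{eq:node}, its singular points on $L$ are four nodes.

Let $V\cong\P^1\times\P^1$ be a smooth hyperplane section of $Q$ not containing
$L$. As $g$ and $h$ vary, $S\cap V$ runs over all curves of bidegree $(4,4)$ that
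contain the scheme $\Pi\cap V$. This scheme is a point together with a tangent
direction transversal to both rulings. The group $\Aut(V)$ is transitive on such
schemes, and every smooth curve of bidegree $(4,4)$ contains one. Therefore, for
very general $g$, $h$ and $V$, the surface $U=\pi^{-1}(V)$ is a very general K3
double cover of $\P^1\times\P^1$. These surfaces have $24-6=18$ moduli, so
$\Pic(U)$ has rank $2$, and $\delta$ acts on it trivially. By
Theorem~\ref{theorem:RS}, $\delta$ acts trivially on $\Cl(X)$. So for every Weil
divisor $D$ on $X$ the divisor $2D\sim D+\delta(D)=\pi^*\pi_*D$ is Cartier.
\end{proof}

\begin{remark}
The $\Q$-factoriality of this example agrees with the defect criterion
of~\cite{Cynk} as applied in \cite[\S6]{Shramov}, since any four points impose
independent conditions on cubic forms.
\end{remark}

\end{document}
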